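\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cL{\mathcal{L}}
\newcommand\cU{\mathcal{U}}
\newcommand\rH{\mathrm{H}}
\newcommand\SU{\mathrm{SU}}
\newcommand\rU{\mathrm{U}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Mat{\mathrm{M}}
\newcommand\Pic{\mathrm{Pic}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sgn}{sgn}

\title{On the base points of generalized theta linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

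\begin{document}

\maketitle

\begin{abstract}
We show that, on every curve of genus at least two, the $k$-th power of the theta line bundle on the moduli space of rank $r$ vector bundles has base points for $r\geq k(4k+3)$ and is not very ample for $r\geq 6k+3$. In particular, the smallest base point free power grows at least like $\sqrt r$.
\end{abstract}

\section{Introduction}

In \cite{Raynaud}, Raynaud shows that a curve $X$ of genus $g\geq 2$ carries semistable vector bundles $E$ of slope $g-1$ such that $\rH^0(E\otimes F)\neq 0$ for every line bundle $F$ of degree zero. In \cite{Faltings}, Faltings proves that the cohomology of a semistable bundle can nevertheless be killed by a vector bundle $F$ of sufficiently large rank. How large this rank has to be is the problem of effective base point freeness for generalized theta functions, for which we refer to the surveys \cite{B95,B06,PopaSurvey}.

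In this paper, we prove that on every such curve the answer grows like a power of the rank of $E$. Let $\SU_X(r,\Lambda)$ be the moduli space of semistable bundles of rank $r$ and determinant $\Lambda$. When the degree of $\Lambda$ is a multiple of $r$, these spaces are all identified by tensor products with line bundles, and we denote them by $\SU_X(r)$. We will normalize the degree of $\Lambda$ to be $r(g-1)$. After Drezet and Narasimhan \cite{DN}, the Picard group of $\SU_X(r)$ is generated by an ample line bundle $\cL$. Every semistable bundle $F$ of rank $k$ and degree zero defines, up to a nonzero scalar, a section
\begin{equation}\label{theta}
\theta_F\in \rH^0(\SU_X(r),\cL^k)
\end{equation}
which vanishes at $E$ if and only if $\rH^0(E\otimes F)\neq 0$. By strange duality, due to Belkale \cite{Belkale} for general curves and to Marian and Oprea \cite{MO} for all curves, the sections \eqref{theta} span $\rH^0(\SU_X(r),\cL^k)$.

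Let $b_X(r)$ be the smallest $k\geq 1$ for which $|\cL^k|$ is base point free. Improving on Le Potier \cite{LP} and Popa \cite{PopaDuke}, Popa and Roth \cite{PR} prove that $b_X(r)\leq r^2/4$, and Popa conjectures a linear bound. In the other direction, Raynaud's bundles are base points of $|\cL|$. Pauly \cite{Pauly} finds such base points in rank $g+2$, and in rank $4$ on hyperelliptic curves. Popa \cite{PopaCR} observes that strange duality forces base points on small powers of $\cL$ when the genus is large. The work closest to ours is that of Hein \cite{Hein}, who obtains base points on every power of $\cL$. His bundles come from Raynaud's construction, and their rank is at least exponential in $k$ and in $g$. These results leave open whether $b_X(r)$ grows logarithmically or like a power of $r$. They also leave open whether the first rank in which $|\cL^k|$ has a base point can be bounded independently of the curve. The following theorem answers both questions.

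\begin{theorem}\label{main}
Let $X$ be a curve of genus $g\geq 2$ and let $k\geq 1$.
\begin{enumerate}
\item If $r\geq k(4k+3)$, there is a point of $\SU_X(r)$ which is a base point of $|\cL^p|$ for every $1\leq p\leq k$, and for no $p>k$.
\item If $r\geq 6k+3$, then $\cL^k$ is not very ample, and the algebra $\bigoplus_p \rH^0(\SU_X(r),\cL^p)$ is not generated in degrees $p\leq k$.
\end{enumerate}
\end{theorem}

Together with the bound of Popa and Roth, the first assertion gives, for $r\geq 2$,
\[
\tfrac12(\sqrt r-1)<b_X(r)\leq \tfrac14 r^2 .
\]
We do not determine the exact exponent. The second assertion should be compared with the theorem of Esteves and Popa \cite{EP}, according to which $\cL^k$ separates points and embeds the stable locus for $k\geq r^2+r$.

Both assertions come from a relation between theta functions and invariants of matrices. Let $\Mat_n$ be the space of $n\times n$ matrices, and let $\SL_n\times\SL_n$ act on $\Mat_n^m$ by left and right multiplication. The invariants form the ring of matrix semi-invariants
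\[
R(n,m)=\bigoplus_{k\geq 0}R_k(n,m),
\]
where $R_k(n,m)$ consists of the invariants of degree $kn$. By the work of Derksen--Weyman, Domokos--Zubkov and Schofield--Van den Bergh \cite{DW,DZ,SV}, the space $R_k(n,m)$ is spanned by the polynomials
\begin{equation}\label{dT}
d_T(A)=\det(A_1\otimes T_1+\cdots+A_m\otimes T_m),\qquad T\in \Mat_k^m .
\end{equation}

\begin{theorem}\label{surjection}
For $2\leq m\leq g+1$ and $r\geq mn$, there is a surjective homomorphism of graded algebras
\[
\bigoplus_{k\geq 0}\rH^0(\SU_X(r),\cL^k)\longrightarrow R(n,m).
\]
\end{theorem}

In particular, the moduli space $\Proj R(n,m)$ of Kronecker modules is a closed subvariety of $\SU_X(r)$. The analogy between \eqref{theta} and \eqref{dT} underlies the work of Álvarez-Cónsul and King \cite{ACK}, who go in the opposite direction, from sheaves to Kronecker modules. Representations of free algebras are realized by vector bundles on $X$ in the work of Drozd and Greuel \cite{DG}. The point of theorem \ref{surjection} is that the level of a theta function matches exactly the size of the matrices $T_i$.

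In section 2, we attach a vector bundle to a tuple of matrices and compute its cohomology in terms of Szegő kernels. In section 3, we show that $g+1$ suitably chosen Szegő kernels are independent matrices, and we deduce theorem \ref{surjection}. The base points are constructed in section 4 by means of the Cayley--Hamilton theorem, following an idea used by Derksen and Makam \cite{DM} for the null cone of matrix semi-invariants. Section 5 deals with very ampleness, and section 6 with bundles of arbitrary degree.

We work over $\C$. A curve is always smooth, projective and connected, and $K$ denotes the canonical bundle of $X$.

\section{Bundles attached to matrices}

In this section we construct a family of bundles whose theta functions are of the form \eqref{dT}. We fix two distinct points $x,y\in X$ and line bundles $L_1,\ldots,L_m$ of degree $g-1$, with trivializations of the fibers of $L_i(y)$ at $x$ and at $y$.

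We will call a vector bundle $F$ of degree zero \emph{admissible} if $\rH^0(L_i\otimes F)=0$ for all $i$. By Riemann--Roch, we then have $\rH^1(L_i\otimes F)=0$, so that the evaluation map $\rH^0(L_i(y)\otimes F)\to F_y$ is an isomorphism. Composing its inverse with the evaluation at $x$, we obtain a linear map
\begin{equation}\label{szego}
S_i(F):F_y\to F_x,
\end{equation}
which is the value at $(x,y)$ of the Szegő kernel of $L_i\otimes F$.

We recall that if $E$ and $F$ are nonzero vector bundles and $E\otimes F$ has no cohomology, then both are semistable. Indeed, a destabilizing subbundle of either one would give a subbundle of $E\otimes F$ with positive Euler characteristic. In particular, admissible bundles are semistable. Those of rank $k$ define an open subset of the irreducible moduli space $\rU_X(k)$ of semistable bundles of rank $k$ and degree zero. We will assume that $\rH^0(L_i)=0$ for all $i$. This open subset then contains the trivial bundle, and so it is dense.

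\begin{lemma}\label{span}
The sections $\theta_F$, with $F$ admissible of rank $k$, span $\rH^0(\SU_X(r),\cL^k)$.
\end{lemma}

\begin{proof}
The sections $\theta_F$ are the restrictions to the slices $\SU_X(r)\times\{F\}$ of a single section of $\cL^k\boxtimes\Theta$, where $\Theta$ is a line bundle on $\rU_X(k)$. The strange duality theorem \cite{MO} asserts that the induced map
\[
\rH^0(\SU_X(r),\cL^k)^*\to \rH^0(\rU_X(k),\Theta)
\]
is an isomorphism. A linear form which kills $\theta_F$ for all admissible $F$ is sent to a section vanishing on a dense open subset. It is therefore zero.
\end{proof}

We now consider the bundle $V=\bigoplus_{i=1}^m L_i\otimes\C^n$. The fibers of $V(y)$ at $x$ and $y$ are identified with $(\C^n)^m$. Let $V'\subset V(y)$ be the subsheaf of sections whose value at $y$ lies in the diagonal $\C^n\subset(\C^n)^m$. We have an exact sequence
\begin{equation}\label{up}
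0\to V\to V'\to \C^n_y\to 0,
\end{equation}
where $\C^n_y$ is a skyscraper sheaf at $y$. For $A=(A_1,\ldots,A_m)\in\Mat_n^m$, let $q_A:V'\to\C^n_x$ be the evaluation at $x$ followed by the map $(v_1,\ldots,v_m)\mapsto\sum_i A_iv_i$. When $q_A$ is surjective, we define $E_A$ by the exact sequence
\begin{equation}\label{down}
0\to E_A\to V'\xrightarrow{\,q_A\,}\C^n_x\to 0 .
\end{equation}
This is a vector bundle of rank $mn$ and slope $g-1$. Its determinant is the $n$-th power of $L_1\otimes\cdots\otimes L_m(y-x)$, which does not depend on $A$.

\begin{lemma}\label{complex}
For every admissible bundle $F$, the cohomology of $E_A\otimes F$ is computed by the complex
\begin{equation}\label{two-term}
\C^n\otimes F_y\xrightarrow{\ \sum_i A_i\otimes S_i(F)\ }\C^n\otimes F_x .
\end{equation}
The same holds for the derived direct image when $A$ varies in the open set where $q_A$ is surjective.
\end{lemma}

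\begin{proof}
Since $V\otimes F$ has no cohomology, \eqref{up} gives $\rH^1(V'\otimes F)=0$ and $\rH^0(V'\otimes F)=\C^n\otimes F_y$. Under this identification, $v\otimes u$ corresponds to the section whose $i$-th component is $v\otimes s_i$, where $s_i$ is the section of $L_i(y)\otimes F$ with value $u$ at $y$. Its image under $q_A$ is $\sum_i A_iv\otimes S_i(F)u$. The lemma now follows from \eqref{down}, in which $V'$ does not depend on $A$.
\end{proof}

\section{Theta functions and semi-invariants}

Lemma \ref{complex} is useful only if the matrices $S_i(F)$ are sufficiently general. We shall see that their variation with $F$ is governed by differentials of the third kind. The computation is a form of the classical variational formula for the Szegő kernel, see \cite{Fay}.

Let $L$ be a line bundle of degree $g-1$ such that
\begin{equation}\label{general-L}
\rH^0(L)=\rH^0(L(y-x))=0 .
\end{equation}
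These conditions define a dense open subset of $\Pic^{g-1}(X)$. They imply that $\rH^0(L(y))$ is spanned by a section $\sigma_L$ which vanishes neither at $x$ nor at $y$. By Serre duality, $\rH^0(K\otimes L^{-1}(x))$ is spanned by a section $\tau_L$ with the same property. The product
\[
\omega_L=\sigma_L\tau_L\in\rH^0(K(x+y))
\]
thus has nonzero residues. We normalize it to have residue $1$ at $y$ and $-1$ at $x$.

\begin{lemma}\label{independent}
The forms $\omega_L$ span the $(g+1)$-dimensional space $\rH^0(K(x+y))$.
\end{lemma}

\begin{proof}
The divisor of $\sigma_L$ determines $L$, and it is a subdivisor of the divisor of zeros of $\omega_L$. The morphism $L\mapsto[\omega_L]$ therefore has finite fibers. As it goes from a variety of dimension $g$ to a projective space of dimension $g$, it is dominant.
\end{proof}

From now on we assume $2\leq m\leq g+1$. We choose $L_1,\ldots,L_m$ satisfying \eqref{general-L} and such that the forms $\omega_i=\omega_{L_i}$ are linearly independent. We write $\omega_i=\sigma_i\tau_i$, and we use $\sigma_i$ to trivialize the fibers of $L_i(y)$ at $x$ and $y$.

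\begin{proposition}\label{dominant}
For every $k\geq 1$, the tuples $(S_1(F),\ldots,S_m(F))$ form a Zariski dense subset of $\Mat_k^m$, as $F$ runs over the admissible bundles of rank $k$ equipped with bases of $F_x$ and $F_y$.
\end{proposition}

\begin{proof}
Since the $\omega_i$ are linearly independent, there are distinct points $z_1,\ldots,z_m$ of $X-\{x,y\}$, with local coordinates $\zeta_j$ centered at $z_j$, such that the matrix
\[
c_{ij}=\frac{\omega_i}{\mathrm{d}\zeta_j}(z_j)
\]
is invertible. We choose disjoint coordinate discs around the $z_j$ which avoid $x$ and $y$.

For $B\in\Mat_k^m$, let $F_B$ be obtained by gluing the trivial bundles of rank $k$ on $X-\{z_1,\ldots,z_m\}$ and on the discs by the transition functions $\exp(B_j/\zeta_j)$. A section of $F_B$ is thus a $\C^k$-valued holomorphic function $\varphi$, defined away from the $z_j$, such that each $\psi_j=\exp(-B_j/\zeta_j)\varphi$ extends holomorphically across $z_j$. The bundles $F_B$ form a holomorphic family in which $F_0$ is trivial, and their fibers at $x$ and $y$ are identified with $\C^k$. They have degree zero, and by semicontinuity they are admissible for $B$ near $0$.

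Fix $i$ and $u\in\C^k$, and let $\varphi$ be the section of $L_i(y)\otimes F_B$ with value $u$ at $y$. By Grauert's theorem, $\varphi$ and the $\psi_j$ depend holomorphically on $B$ near $0$. For $B=0$ they are equal to $\sigma_iu$. The $\C^k$-valued form $\varphi\tau_i$ is holomorphic outside $x$, $y$ and the $z_j$. It has residue $u$ at $y$ and residue $-S_i(F_B)u$ at $x$. As $\psi_j\tau_i$ is holomorphic at $z_j$, the residue theorem gives
\[
S_i(F_B)u=u+\sum_{j=1}^m\Res_{z_j}\Big(\big(\exp(B_j/\zeta_j)-1\big)\psi_j\tau_i\Big).
\]
On a fixed small circle around $z_j$, we have $\exp(B_j/\zeta_j)-1=B_j/\zeta_j+O(|B|^2)$ and $\psi_j\tau_i=u\,\omega_i+O(|B|)$. It follows that
\[
S_i(F_B)=1+\sum_{j=1}^m c_{ij}B_j+O(|B|^2).
\]
The differential of the map $B\mapsto(S_i(F_B))_i$ at the origin is therefore invertible. Its image contains a nonempty open subset of $\Mat_k^m$ for the classical topology, and the proposition follows.
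\end{proof}

Let $\cU\subset\Mat_n^m$ be the open set of tuples $A$ such that $d_T(A)\neq 0$ for some $k\geq 1$ and some $T\in\Mat_k^m$.

\begin{lemma}\label{semistable}
For every $A\in\cU$, the map $q_A$ is surjective and the bundle $E_A$ is semistable.
\end{lemma}

\begin{proof}
By proposition \ref{dominant}, there is an admissible $F$ for which \eqref{two-term} is an isomorphism. The images of the $A_i$ then span $\C^n$, so $q_A$ is surjective. By lemma \ref{complex}, $E_A\otimes F$ has no cohomology, hence $E_A$ is semistable.
\end{proof}

\subsubsection*{Proof of theorem \ref{surjection}}

For $A\in\cU$, the bundles $E_A\oplus L_1^{\oplus(r-mn)}$ are semistable of slope $g-1$ and have constant determinant. They define a morphism
\[
e:\cU\to\SU_X(r).
\]
The complement of $\cU$ is contained in the locus $\det A_1=\det A_2=0$, which has codimension two. Hence the regular functions on $\cU$ are polynomials, the invertible ones are constants, and every line bundle on $\cU$ is trivial. A trivialization of $e^*\cL$ therefore gives an algebra homomorphism
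\[
e^*:\bigoplus_{k\geq 0}\rH^0(\SU_X(r),\cL^k)\to\C[\Mat_n^m].
\]

Let $F$ be admissible of rank $k$. By the construction of $\theta_F$, the pull back of the pair $(\cL^k,\theta_F)$ to the base of a family is the inverse determinant of the cohomology of that family tensored with $F$, together with its canonical section. The summands $L_1\otimes F$ have no cohomology. Since the units on $\cU$ are constant, lemma \ref{complex} shows that $e^*\theta_F$ is a nonzero constant multiple of $d_{S(F)}$, where $S(F)=(S_1(F),\ldots,S_m(F))$.

By lemma \ref{span}, the image of $\rH^0(\SU_X(r),\cL^k)$ is the span of the polynomials $d_{S(F)}$. As $d_T$ depends polynomially on $T$, proposition \ref{dominant} shows that this is the span of all the $d_T$ with $T\in\Mat_k^m$, which is $R_k(n,m)$. \qed

\section{Base points}

In the rest of the paper we take $m=3$, which is allowed since $g\geq 2$. We look for a triple $A$ on which the $d_T$ vanish for small $T$, but not for all $T$. As in \cite{DM}, the vanishing comes from the Cayley--Hamilton equation. We arrange the construction so that three matrices suffice.

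Fix $k\geq 1$ and put $n=2k(k+1)$. Given $T\in\Mat_p^3$, we consider $n$ unknown vectors of $\C^p$, namely
\[
a_{ij}\quad(0\leq i,j\leq k),\qquad b_{ij}\quad(0\leq i\leq k,\ 1\leq j\leq k-1).
\]
With the conventions $b_{i0}=0$ and $b_{ik}=a_{ik}$, we impose the $n$ equations
\begin{equation}\label{system}
\begin{aligned}
T_1a_{i+1,j}&=T_2a_{ij} &&(0\leq i<k,\ 0\leq j\leq k),\\
T_1(b_{ij}-a_{ij})&=T_3b_{i,j+1} &&(0\leq i\leq k,\ 0\leq j<k).
\end{aligned}
\end{equation}
The matrix of this system is $A_1\otimes T_1+A_2\otimes T_2+A_3\otimes T_3$, for a triple $A\in\Mat_n^3$ which depends only on $k$.

\begin{lemma}\label{CH}
The triple $A$ has the following properties.
\begin{enumerate}
\item If $1\leq p\leq k$, then $d_T(A)=0$ for every $T\in\Mat_p^3$.
\item If $p>k$, then $d_T(A)\neq0$ for some $T\in\Mat_p^3$.
\item We have $\rk A_1+\rk A_2+\rk A_3=k(4k+3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
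Assume that $T_1$ is invertible, and put $P=T_1^{-1}T_2$, $Q=T_1^{-1}T_3$ and $v_j=a_{0j}$. The first line of \eqref{system} says that $a_{ij}=P^iv_j$. The equations of the second line with $j\geq 1$ say that $b_{ij}=\sum_{l\geq j}Q^{l-j}a_{il}$. The equations with $j=0$ then become
\begin{equation}\label{reduced}
\sum_{j=0}^kQ^jP^iv_j=0\qquad(0\leq i\leq k).
\end{equation}
The solutions of \eqref{system} are thus identified with the solutions $(v_0,\ldots,v_k)$ of \eqref{reduced}.

\begin{enumerate}
\item If $p\leq k$, the Cayley--Hamilton theorem expresses $P^k$ as a linear combination of $1,P,\ldots,P^{k-1}$ with scalar coefficients. The last equation of \eqref{reduced} then follows from the others, so there is a nonzero solution. This proves $d_T(A)=0$ when $T_1$ is invertible, and by continuity for all $T$.

\item Let $p>k$ and index the basis $e_c$ of $\C^p$ by $c\in\Z/p\Z$. We take $T=(1,P,Q)$ with
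\begin{equation}\label{shift}
Pe_c=t_ce_c,\qquad Qe_c=e_{c-1},
\end{equation}
where the $t_c$ are distinct scalars. The $c$-th coordinate of \eqref{reduced} reads
\[
\sum_{j=0}^k t_{c+j}^{\,i}\,(v_j)_{c+j}=0\qquad(0\leq i\leq k).
\]
Since $p>k$, the numbers $t_c,\ldots,t_{c+k}$ are distinct, so this Vandermonde system forces $(v_j)_{c+j}=0$ for all $j$. As $c$ is arbitrary, all the $v_j$ vanish.

\item Each of $T_2$ and $T_3$ occurs in $k(k+1)$ equations of \eqref{system}, and is applied to a different unknown in each of them. Hence $\rk A_2=\rk A_3=k(k+1)$. The kernel of $A_1$ is the space of solutions for $p=1$ and $T=(1,0,0)$. In this case \eqref{reduced} reduces to $v_0=0$, so that $\rk A_1=2k(k+1)-k$. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{bundle}
For every $r\geq k(4k+3)$, there is a semistable bundle $E$ of rank $r$ and slope $g-1$ with the following properties. For $1\leq p\leq k$, we have $\rH^0(E\otimes F)\neq0$ for every semistable bundle $F$ of rank $p$ and degree zero. For every $p>k$, we have $\rH^0(E\otimes F)=0$ for some semistable bundle $F$ of rank $p$ and degree zero.
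\end{proposition}

\begin{proof}
The triple $A$ of lemma \ref{CH} lies in $\cU$, so $E_A$ is semistable by lemma \ref{semistable}. The subsheaf
\[
N=\bigoplus_{i=1}^3L_i\otimes\ker A_i\subset V
\]
is killed by $q_A$, and is therefore contained in $E_A$. Since $N$ has the same slope as $E_A$, the quotient $E_A/N$ is a semistable vector bundle of slope $g-1$. Its rank is $\sum_i\rk A_i=k(4k+3)$. We set
\[
E=(E_A/N)\oplus L_1^{\oplus(r-k(4k+3))}.
\]

If $F$ is admissible, then $N\otimes F$ and $L_1\otimes F$ have no cohomology. Hence $\rH^0(E\otimes F)$ is the kernel of \eqref{two-term}. For $p\leq k$, lemma \ref{CH} shows that $\theta_F(E)=0$ for every admissible $F$ of rank $p$. By lemma \ref{span}, every section of $\cL^p$ vanishes at $E$, and in particular so does $\theta_F$ for every semistable $F$ of rank $p$ and degree zero. For $p>k$, lemma \ref{CH} and proposition \ref{dominant} provide an admissible $F$ of rank $p$ for which \eqref{two-term} is an isomorphism.
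\end{proof}

This proves the first assertion of theorem \ref{main}.

\begin{example}
For $k=1$, the system \eqref{reduced} is equivalent to $v_0=-Qv_1$ and $(QP-PQ)v_1=0$. We obtain, on every curve of genus at least two, a semistable bundle of rank $7$ with no theta divisor. The reason is that the Szegő kernels of a line bundle are scalars and commute, whereas those of a general bundle of rank two do not. For $k=2$, we find base points of $|\cL^2|$ in every rank $r\geq 22$.
\end{example}

\begin{remark}
The bundle $E$ need not be stable. However, since $\rU_X(k)$ is irreducible, one of its Jordan--Hölder factors $E'$ satisfies $\rH^0(E'\otimes F)\neq0$ for all $F\in\rU_X(k)$. Thus $|\cL^k|$ has a stable base point in some rank at most $k(4k+3)$.
\end{remark}

\section{Very ampleness}

In this section we prove the second assertion of theorem \ref{main}. As in \cite{Domokos}, we pass from semi-invariants of triples to conjugation invariants of pairs by the substitution $A=(1,P,Q)$. Let $I_n$ be the algebra of polynomial functions of $(P,Q)\in\Mat_n^2$ which are invariant under simultaneous conjugation. It is bigraded by the degrees in $P$ and in $Q$. The following lemma is a variant of Kuzmin's lower bound in the Nagata--Higman theorem \cite{Kuzmin}.

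\begin{lemma}\label{Kuzmin}
Let $n$ be odd and let $w=Q\cdot PQ\cdot P^2Q\cdots P^{n-1}Q$, a word of length $\ell=n(n+1)/2$. Then $\tr w$ does not belong to the subalgebra of $I_n$ generated by the elements of degree less than $\ell$.
\end{lemma}

\begin{proof}
For $f\in I_n$, let $\bar f$ be the value of $f$ on the pair \eqref{shift} with $p=n$, regarded as a polynomial in the variables $t_c$. For $f$ of bidegree $(n(n-1)/2,n)$, which is the bidegree of $\tr w$, we put
\[
\lambda(f)=\sum_{s\in\mathfrak{S}_n}\sgn(s)\,s(\bar f).
\]
We have $\overline{\tr w}=\sum_c\prod_{i=0}^{n-1}t_{c+i}^{\,i}$. Since $n$ is odd, the cyclic permutations are even, so $\lambda(\tr w)$ is $\pm n$ times the Vandermonde determinant. In particular it is not zero.

It remains to check that $\lambda(f_1f_2)=0$ whenever $f_1,f_2\in I_n$ are bihomogeneous of positive degree and their product has the above bidegree. Conjugation by a suitable diagonal matrix fixes $P$ and multiplies $Q$ by a primitive $n$-th root of unity. Hence $\bar f_i=0$ unless the degree of $f_i$ in $Q$ is a multiple of $n$. We may therefore assume that $f_1$ has degree zero in $Q$. Then $\bar f_1$ is a symmetric polynomial of positive degree, and
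\[
\lambda(f_1f_2)=\bar f_1\sum_{s\in\mathfrak{S}_n}\sgn(s)\,s(\bar f_2).
\]
The last sum is an alternating polynomial of degree less than $n(n-1)/2$, so it vanishes.
\end{proof}

\begin{proposition}\label{not-generated}
Let $r\geq 6k+3$ and $l\geq(k+1)(2k+1)$. Then $\rH^0(\SU_X(r),\cL^l)$ is not spanned by products of sections of $\cL,\cL^2,\ldots,\cL^k$.
\end{proposition}

\begin{proof}
Put $n=2k+1$, so that $r\geq 3n$ and $\ell=n(k+1)\leq l$. Suppose that the statement is false. By theorem \ref{surjection}, $R_l(n,3)$ is then spanned by products of elements of the $R_p(n,3)$ with $p\leq k$. The substitution $A=(1,P,Q)$ defines a homomorphism $R(n,3)\to I_n$, which sends $R_p(n,3)$ to polynomials of degree at most $pn$. Since $kn<\ell$, the image of $R_l(n,3)$ lies in the subalgebra of $I_n$ generated by the elements of degree less than $\ell$.

On the other hand, write $w=Z_1\cdots Z_\ell$ with $Z_i\in\{P,Q\}$. For a scalar $t$, consider the $\ell\times\ell$ block matrix with identity blocks on the diagonal, with $-Z_i$ in position $(i,i+1)$ for $i<\ell$, with $-tZ_\ell$ in position $(\ell,1)$, and with zeros elsewhere. It has the form $1\otimes T_1+P\otimes T_2+Q\otimes T_3$ with $T\in\Mat_\ell^3$, and its determinant is $\det(1-tw)$. Taking the coefficient of $t$, we see that $\tr w$ lies in the image of $R_\ell(n,3)$. After multiplication by $(\det A_1)^{l-\ell}$, it also lies in the image of $R_l(n,3)$. This contradicts lemma \ref{Kuzmin}.
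\end{proof}

The proposition shows that the algebra of theta functions is not generated in degrees at most $k$. If $\cL^k$ were very ample, Serre's vanishing theorem would make the multiplication map
\[
\mathrm{S}^j\,\rH^0(\SU_X(r),\cL^k)\to\rH^0(\SU_X(r),\cL^{jk})
\]
surjective for all large $j$, which the proposition also excludes. The proof of theorem \ref{main} is complete.

\section{Bundles of arbitrary degree}

We finally consider the moduli space $\SU_X(h\rho,\Lambda)$, where $\deg\Lambda=hd$ and the integers $\rho\geq 1$ and $d$ are coprime. We again denote by $\cL$ the ample generator of its Picard group. Strange duality holds in this generality \cite{MO}: the sections of $\cL^k$ are spanned by the $\theta_F$, where $F$ is semistable of rank $k\rho$ and slope $g-1-d/\rho$.

\begin{proposition}\label{degree}
If $h\geq k\rho(4k\rho+3)$, then $|\cL^k|$ has a base point on $\SU_X(h\rho,\Lambda)$.
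\end{proposition}

\begin{proof}
Let $\pi:X'\to X$ be a connected cyclic étale cover of degree $\rho$. Its genus $g'$ satisfies $g'-1=\rho(g-1)$. We apply proposition \ref{bundle} to $X'$, with $k\rho$ in place of $k$. This gives a semistable bundle $E'$ of rank $h$ and slope $g'-1$ such that $\rH^0(E'\otimes G)\neq0$ for every semistable $G$ of rank $k\rho$ and degree zero.

Let $M$ be a line bundle of degree $d-(g'-1)$ on $X'$, and put $E=\pi_*(E'\otimes M)$. This bundle has rank $h\rho$ and degree $hd$. It is semistable, because $\pi^*E$ is the direct sum of the Galois translates of $E'\otimes M$. After tensoring $M$ with the pull back of a line bundle of degree zero, we may assume that $\det E=\Lambda$.

If $F$ is semistable of rank $k\rho$ and slope $g-1-d/\rho$, then $M\otimes\pi^*F$ is semistable of rank $k\rho$ and degree zero. The projection formula gives
\[
\rH^0(X,E\otimes F)=\rH^0(X',E'\otimes M\otimes\pi^*F)\neq0 .
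\]
Thus every $\theta_F$ vanishes at $E$, which is the required base point.
\end{proof}

For each fixed slope, the smallest base point free power of $\cL$ is therefore bounded below by a positive multiple of the square root of the rank, with a constant that does not depend on the curve.

\end{document}
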